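\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ch}{\operatorname{Ch}}

\title[Robust transitive colorings]{Robust transitive colorings and the $k$-Roudneff problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
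An oriented matroid is $k$-neighborly if each of its circuits has more than $k$ elements of each sign. Extending a conjecture of Roudneff, Hern\'andez-Ortiz, Knauer and Montejano asked whether the alternating matroid has the largest number of $k$-neighborly reorientations among oriented matroids of its rank and size.

We show that the answer is negative for every $k\ge 3$. The counterexamples are uniform, representable over the real numbers, and of corank three. In geometric terms, convex position does not maximize the number of $k$-tolerant Radon partitions of a planar point set. We also give counterexamples of every corank $q\ge 3$, for all $k\ge q(q-1)$.

Neighborly reorientations can be viewed as transitive $2$-colorings which survive any $k$ changes of color. The proofs count these reorientations by means of the chambers of a hyperplane arrangement.
\end{abstract}

\maketitle
\tableofcontents

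\section{Introduction}

\subsection{Transitive colorings and neighborly reorientations}

Let $M$ be an acyclic oriented matroid on $[n]:=\{1,\dots,n\}$. Adin, Berenstein, Greenstein, Li, Marmor and Roichman~\cite{ABGLMR} call a coloring $\ve$ of $[n]$ {\em transitive} if, in every signed circuit $(X^+,X^-)$, some color occurs in both $X^+$ and $X^-$. They show that a coloring $\ve:[n]\to\{+,-\}$ is transitive exactly when reorienting the set $\ve^{-1}(-)$ leaves $M$ acyclic. For $M$ represented over $\RR$, they identify these colorings with the chambers of a hyperplane arrangement~\cite[\S 2.3]{ABGLMR}. The extremal problem studied here can be stated in this language.

\begin{definition}
A $2$-coloring is {\em $k$-robust} if every $2$-coloring which differs from it in at most $k$ elements is transitive.
\end{definition}

\begin{definition}
An oriented matroid is {\em $k$-neighborly} if $|X^+|>k$ and $|X^-|>k$ for each of its signed circuits. For an oriented matroid $M$ on $[n]$, let $m(M,k)$ be the number of subsets $A\subseteq[n]$ for which the reorientation ${}_{-A}M$ is $k$-neighborly.
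\end{definition}

A circuit can be made positive or negative by at most $k$ sign changes if and only if one of its two parts has at most $k$ elements. Hence, for acyclic $M$, the number of $k$-robust colorings is $m(M,k)$. This number does not change when $M$ is reoriented.

The {\em alternating matroid} of rank $r$ on $[n]$ is the oriented matroid of the vertices of a cyclic polytope. Each $(r+1)$-subset of $[n]$ supports a circuit whose signs alternate. Write $c_r(n,k)$ for the value of $m(\cdot,k)$ on this matroid.

In 1991, Roudneff~\cite{Roudneff} conjectured that $m(M,1)\le c_r(n,1)$ for every $M$ of rank $r\ge3$ on $n\ge 2r-1$ elements. His formulation concerns the cells of a pseudohyperplane arrangement which are bounded by all of its members. Forge and Ram\'irez Alfons\'in~\cite{FR} computed $c_r(n,1)$ for all $n$, and Montejano and Ram\'irez Alfons\'in~\cite{MR} asked whether the inequality holds without the lower bound on $n$. Hern\'andez-Ortiz, Knauer and Montejano~\cite{HKM} proposed the extension to all $k$, which is known as the $k$-Roudneff conjecture. With no restriction on the number of elements, the question reads as follows.

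\begin{problem}\label{prob:main}{\rm\cite{HKM}}
Does every oriented matroid $M$ of rank $r$ on $n$ elements, with $n>r\ge 2k+1$, satisfy
\[
m(M,k)\le c_r(n,k)\,?
\]
\end{problem}

Earlier work pointed to a positive answer. For $k=1$ the inequality holds in rank at most $5$~\cite{Ramirez,HKMS}, and for Lawrence oriented matroids with $n\ge 2r-1$~\cite{MR}. The cases $r=2k+1$ and $(r,k)=(6,2)$ were proved in~\cite{HKM}. Hern\'andez and Montejano~\cite{HM} treated Lawrence oriented matroids of rank $2k+2$, and proved an asymptotic version for fixed rank and $n\to\infty$.

\subsection{Counterexamples}

The {\em corank} of $M$ is $n-r$. Uniform oriented matroids of a given size and of corank $1$ or $2$ form a single reorientation class, so a uniform counterexample has corank at least $3$. We show that corank $3$ suffices.

\begin{theorem}\label{thm:plane_intro}{\rm(Theorem~\ref{thm:plane} below)}
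For every $k\ge 3$ there is a constant $\gamma>0$ such that, for all sufficiently large $n$, some uniform oriented matroid $M$ of rank $n-3$ on $n$ elements, representable over $\RR$, satisfies
\[
m(M,k)\ge c_{n-3}(n,k)+\gamma\, n^{k+1}.
\]
\end{theorem}

A $2$-coloring of a finite set of points is a {\em $k$-tolerant Radon partition} if the convex hulls of the two color classes intersect after the removal of any $k$ points. The link between such partitions and neighborliness goes back to Larman~\cite{Larman}.

\begin{corollary}{\rm(Corollary~\ref{cor:Radon} below)}
For every $k\ge 3$ and all sufficiently large $n$, there is a set of $n$ points in general position in the plane which has more $k$-tolerant Radon partitions than the vertex set of a convex $n$-gon.
\end{corollary}

The inequality fails in each higher corank as well.

\begin{theorem}\label{thm:all_intro}{\rm(Theorem~\ref{thm:all} below)}
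For every $q\ge 3$ and $k\ge q(q-1)$ there is a constant $\gamma>0$ such that, for all sufficiently large $n$, some uniform oriented matroid $M$ of rank $n-q$ on $n$ elements, representable over $\RR$, satisfies
\[
m(M,k)\ge c_{n-q}(n,k)+\gamma\, n^{q+k-2}.
\]
\end{theorem}

All our examples have $k\ge3$ and $n<2(r-k)+1$. They say nothing about $k\le2$, or about the version of Problem~\ref{prob:main} restricted to $n\ge 2(r-k)+1$. In particular, they do not contradict Roudneff's original conjecture.

\medskip

The idea is as follows. For a generic real matroid, the {\em non-transitive} $2$-colorings are also the chambers of an arrangement, namely that of the Gale dual. A coloring is therefore $k$-robust if and only if it avoids the Hamming balls of radius $k$ around these chambers. The number of chambers depends only on $n$ and $r$, so $m(M,k)$ is large when the balls overlap heavily. For the alternating matroid almost all chambers are cubes, and additional overlaps come from a few chambers with $n$ facets. We replace cubes by the cells of a deformed affine arrangement of type $A$; in the plane these are triangles and hexagons. The resulting gain grows with $k$ relative to the contribution of the large chambers, and eventually exceeds it.

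The underlying configurations are classical. They come from the group laws on the union of a conic and a line, and on an acnodal curve. Configurations of this kind were used by F\"uredi and Pal\'asti~\cite{FP} to construct line arrangements with many triangles, and they appear in the study of ordinary lines and hyperplanes~\cite{GT,LS}.

\medskip

Section~\ref{sec:chambers} translates the problem into the language of chambers and estimates local overlaps. Section~\ref{sec:alternating} deals with the alternating matroid. Theorems~\ref{thm:plane_intro} and~\ref{thm:all_intro} are proved in Section~\ref{sec:constructions}, and Section~\ref{sec:final} lists some questions.

\section{Robust colorings and chambers}\label{sec:chambers}

Fix integers $d\ge 2$ and $k\ge 2$, and let $n$ be large. The corank will be $d+1$. Constants implicit in $O(\cdot)$ depend only on $d$ and $k$.

We identify $2$-colorings with vectors in $\{+,-\}^n$, and {\em distance} means Hamming distance. For $J\subseteq[n]$, the coloring $\ve^J$ is obtained from $\ve$ by switching the colors of the elements of $J$. We write $\ve^e$ for $\ve^{\{e\}}$.

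\subsection{Duality}

Let $L\subseteq\RR^n$ be a subspace of dimension $d+1$. A {\em chamber} of $L$ is the sign vector of an element of $L$ which has no zero coordinates. Denote the set of chambers by $\Ch(L)$, and let $B_k(L)$ be the set of colorings at distance at most $k$ from $\Ch(L)$.

Call $L$ {\em generic} if any $d+1$ coordinates are linearly independent as functions on $L$. In this case, by Schl\"afli's formula (see~\cite{Cover}),
\begin{equation}\label{eq:chambers}
\tfrac12|\Ch(L)|=\sum_{i=0}^{d}\binom{n-1}{i}=\binom nd+O(n^{d-2}).
\end{equation}
Let $M_L$ be the oriented matroid of the columns of a real matrix with kernel $L$. Its signed circuits are the sign vectors of the nonzero elements of $L$ with minimal support. For generic $L$ it is uniform of rank $n-d-1$.

\begin{lemma}\label{lem:duality}
If $L$ is generic, then $m(M_L,k)=2^n-|B_k(L)|$.
\end{lemma}

\begin{proof}
It suffices to show that reorienting $\ve^{-1}(-)$ produces a positive circuit if and only if $\ve\in\Ch(L)$. A positive circuit is produced if and only if some nonzero $y\in L$ satisfies $\ve(e)y_e\ge0$ for all $e$. This is certainly the case when $\ve$ is a chamber.

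Conversely, such a vector $y$ has at most $d$ zero coordinates, since $L$ is generic. These coordinates are independent on $L$, so some $y'\in L$ has sign $\ve(e)$ at each of them. For small $\eta>0$, the sign vector of $y+\eta y'$ is $\ve$.
\end{proof}

Generic subspaces are dense, and having a given chamber is an open condition. This gives the following.

\begin{observation}\label{obs:perturb}
For every subspace $L_0\subseteq\RR^n$ of dimension $d+1$ there is a generic subspace $L$ of the same dimension with $\Ch(L_0)\subseteq\Ch(L)$.
\end{observation}

\subsection{Savings}

Let $L$ be generic. We count the colorings at distance exactly $k$ from $\Ch(L)$ by dividing each of them equally among its nearest chambers.

\begin{definition}
Let $\ve\in\Ch(L)$, and let $J\subseteq[n]$ have size $k$. If $\ve^J$ is at distance less than $k$ from $\Ch(L)$, put $\pi(\ve,J):=0$. Otherwise put $\pi(\ve,J):=1/\mu$, where $\mu$ is the number of chambers at distance $k$ from $\ve^J$. The {\em saving} of $\ve$ is
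\[
\sigma(\ve):=\sum_{|J|=k}\bigl(1-\pi(\ve,J)\bigr).
\]
\end{definition}

Clearly $\sigma(-\ve)=\sigma(\ve)\ge0$.

\begin{observation}\label{obs:share}
If at least $\mu$ chambers lie within distance $k$ of $\ve^J$, then $\pi(\ve,J)\le1/\mu$.
\end{observation}

Denote
\[
\beta(n):=\binom nd\left(\binom nk+\binom n{k-1}\right).
\]

\begin{lemma}\label{lem:savings}
If $R\subseteq\Ch(L)$ contains no two opposite chambers, then
\[
\tfrac12|B_k(L)|\le\beta(n)-\sum_{\ve\in R}\sigma(\ve)+O(n^{d+k-2}).
\]
\end{lemma}

\begin{proof}
The number of colorings at distance exactly $k$ from $\Ch(L)$ is
\[
\sum_{\ve\in\Ch(L)}\ \sum_{|J|=k}\pi(\ve,J)=|\Ch(L)|\binom nk-\sum_{\ve\in\Ch(L)}\sigma(\ve),
\]
and the last sum is at least $2\sum_{\ve\in R}\sigma(\ve)$. For $j<k$, at most $|\Ch(L)|\binom nj$ colorings are at distance $j$. Add these counts and use~\eqref{eq:chambers}.
\end{proof}

\subsection{Two local models}

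The next definition describes a chamber which lies among $p$ families of locally parallel hyperplanes.

\begin{definition}
A {\em $p$-frame} at a chamber $\ve$ is a family of $4p$ distinct elements
\[
e_{a,j}\in[n]\qquad(a\in[p],\ j\in\{-2,-1,1,2\}).
\]
For $y\in\{-2,\dots,2\}^p$, let $\ve[y]$ be obtained from $\ve$ by switching all $e_{a,j}$ with $0<j\le y_a$ or $y_a\le j<0$.
\begin{itemize}
\item[(a)] The frame is {\em cubical} if every $\ve[y]$ is a chamber.
\item[(b)] The frame has {\em level $\lambda$}, where $0\le\lambda\le p-1$, if $\ve[y]$ is a chamber whenever
\[
0\le\lambda+y_1+\dots+y_p\le p-1.
\]
\end{itemize}
\end{definition}

Both conditions only require certain colorings to be chambers. They are therefore preserved by the perturbation in Observation~\ref{obs:perturb}.

\begin{lemma}\label{lem:frames}
Let $2\le p\le d+1$. There are nonnegative constants $w_{p,0},\dots,w_{p,p-1}$, with
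\[
\sum_{\lambda=0}^{p-1}w_{p,\lambda}=3p^2-2p-2,
\]
such that the inequality
\[
\sigma(\ve)\ge w\,\frac{n^{k-1}}{(k-1)!}-O(n^{k-2})
\]
holds with $w=3p$ if $\ve$ has a cubical $p$-frame, and with $w=w_{p,\lambda}$ if $\ve$ has a $p$-frame of level $\lambda$.
\end{lemma}

\begin{proof}
For $e\in[n]$, put $\omega(e):=1$ if $\ve^e$ is a chamber. Otherwise put $\omega(e):=1-1/\mu$, where $\mu\ge1$ is the number of chambers at distance $1$ from $\ve^e$. If $e\in J$ and $|J|=k$, then $\ve^e$ is at distance $k-1$ from $\ve^J$. By the definition of $\pi$ and Observation~\ref{obs:share}, it follows that $1-\pi(\ve,J)\ge\omega(e)$. Summing over the sets $J$ which contain exactly one element of the frame gives
\[
\sigma(\ve)\ge\binom{n-4p}{k-1}\sum_{a,j}\omega(e_{a,j}).
\]

Let $u_1,\dots,u_p$ be the unit vectors of $\ZZ^p$. If $\ve[u_a]$ is a chamber, then $\omega(e_{a,1})=1$. If $\ve[2u_a]$ is a chamber, then $\omega(e_{a,2})\ge1/2$, because $\ve^{e_{a,2}}$ is adjacent to both $\ve$ and $\ve[2u_a]$. The same holds in the negative directions. For a cubical frame these bounds add up to $3p$.

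Now let the frame have level $\lambda$. Then $\omega(e_{a,1})=1$ for $\lambda\le p-2$, and $\omega(e_{a,2})\ge1/2$ for $\lambda\le p-3$. For $\lambda=p-1$, the coloring $\ve[u_a]$ is adjacent to the $p$ chambers $\ve[u_a-u_b]$ $(b\in[p])$, so that $\omega(e_{a,1})\ge1-1/p$. The negative directions satisfy the same bounds, with $\lambda$ replaced by $p-1-\lambda$. Let $w_{p,\lambda}$ be the sum of all these lower bounds at level $\lambda$. Then
\[
\sum_{\lambda=0}^{p-1}w_{p,\lambda}=2p\left((p-1)+\frac{p-2}{2}+1-\frac1p\right)=3p^2-2p-2.\qedhere
\]
\end{proof}

\begin{example}\label{ex:hexagon}
A cell of a square grid has $w=6$. Adding the lines $x+y\in\ZZ+\frac12$ to the integer grid cuts each square into a hexagon and two triangles, with $w_{3,1}=6$ and $w_{3,0}=w_{3,2}=13/2$. These three cells have total weight $19$, against $18$ for three squares.
\end{example}

\section{The alternating matroid}\label{sec:alternating}

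Let $L_{\rm alt}$ be the space of vectors $(f(1),\dots,f(n))$, where $f$ is a real polynomial of degree at most $d$. It is generic, and its chambers are the colorings with at most $d$ sign changes. Its vectors of minimal support come from polynomials with $d$ distinct roots in $[n]$. After the odd elements are reoriented, the nonzero entries of each such vector alternate in sign. Thus $M_{L_{\rm alt}}$ is a reorientation of the alternating matroid, and Lemma~\ref{lem:duality} gives
\begin{equation}\label{eq:alt}
c_{n-d-1}(n,k)=2^n-|B_k(L_{\rm alt})|.
\end{equation}

\begin{proposition}\label{prop:alt}
We have
\[
\tfrac12|B_k(L_{\rm alt})|\ge\beta(n)-\left(3d+\frac{d(d-1)}{k+1}\right)\frac{n^{d+k-1}}{d!\,(k-1)!}-O(n^{d+k-2}).
\]
\end{proposition}

\begin{proof}
Encode a pair $\pm\ve$ by a subset $Z$ of the cycle $\ZZ/n\ZZ$, as follows. For $1\le j<n$, let $j\in Z$ if and only if $\ve(j)\ne\ve(j+1)$. Include the residue $0$ if and only if this is needed to make $|Z|\equiv d\pmod2$. This is a bijection onto the subsets of that parity. Chambers correspond to the sets with $|Z|\le d$, and switching the color of $j$ replaces $Z$ by $Z\mathbin{\triangle}\{j-1,j\}$.

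A {\em run} of $Z$ is a maximal cyclic interval contained in $Z$. The {\em type} of $Z$ is $1^{m_1}2^{m_2}\cdots$, where $m_i$ is the number of runs of length $i$. The number of sets of a given type, with $z$ elements and $\ell\ge1$ runs, is
\begin{equation}\label{eq:runs}
\frac n\ell\cdot\frac{\ell!}{\prod_i m_i!}\binom{n-z-1}{\ell-1}=\frac{n}{\prod_i m_i!}\prod_{i=1}^{\ell-1}(n-z-i).
\end{equation}
To see this, mark one run, and choose its starting point, the sequence of run lengths, and the sequence of gap lengths.

Put $u:=d+k$ and $U:=n^{u-1}/(d!\,k!)$. Consider the following six disjoint families. Their sizes are given up to $O(n^{u-2})$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{type} & \text{size}/U\\ \hline
1^d\,2^k & n-(u-1)(d+2k)-\binom u2\\
1^{d-2}\,2^{k+1} & d(d-1)/(k+1)\\
1^{d-1}\,2^{k-1}\,3 & dk\\
1^d\,2^{k-2}\,4 & k(k-1)\\
1^d\,2^{k-1} & k\\
1^{d+2}\,2^{k-2},\ \text{with two runs of the form }\{j-1\},\{j+1\} & k(k-1)
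\end{array}
\]
The first five entries follow from~\eqref{eq:runs}. For the last one, place the pair $\{j-1,j+1\}$, the other $d$ singletons, and the $k-2$ runs of length two. All but $O(n^{u-2})$ of the $n^{u-1}$ labeled placements have these objects at mutual distances at least $3$. Each set obtained from such a placement arises $d!\,(k-2)!$ times.

One switch deletes two consecutive elements of $Z$, and two switches delete a pair of runs $\{j-1\},\{j+1\}$. Consequently, each set in the table can be reduced to a set of size $d$ by at most $k$ switches. The sum of the six sizes is therefore a lower bound for $\frac12|B_k(L_{\rm alt})|$.

Finally,
\[
\beta(n)=\left(n-\binom d2-\binom k2+k\right)U+O(n^{u-2}),
\]
while
\[
\binom u2=\binom d2+\binom k2+dk,\qquad (u-1)(d+2k)=d(d-1)+3dk+2k(k-1).
\]
Hence the sum of the six sizes is
\[
\beta(n)-\left(3dk+\frac{k\,d(d-1)}{k+1}\right)U+O(n^{u-2}),
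\]
as required.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $L$ be generic of dimension $d+1$, and let $R\subseteq\Ch(L)$ contain no two opposite chambers. Then
\[
\frac{m(M_L,k)-c_{n-d-1}(n,k)}{2}\ge\sum_{\ve\in R}\sigma(\ve)-\left(3d+\frac{d(d-1)}{k+1}\right)\frac{n^{d+k-1}}{d!\,(k-1)!}-O(n^{d+k-2}).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:duality} and~\eqref{eq:alt}, the left-hand side is $\frac12|B_k(L_{\rm alt})|-\frac12|B_k(L)|$. Apply Proposition~\ref{prop:alt} and Lemma~\ref{lem:savings}.
\end{proof}

\section{Constructions}\label{sec:constructions}

\subsection{Proof of Theorem~\ref{thm:plane_intro}}

Here $d=2$. For a set $P$ of $n$ points in the plane, not all on a line, let $L(P)\subseteq\RR^P$ be the space of restrictions of affine functions to $P$. Its chambers are the colorings whose color classes are strictly separated by a line. It is generic if and only if $P$ is in general position, that is, has no three collinear points.

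Write $n=2h+s$, where $0\le s\le h/2$. Define
\[
X:=\{(\pm2^a,4^a):1\le a\le h\},\qquad Y:=\{y_l:=(0,2^{\,l+1/2}):h<l\le h+s\}.
\]
The points of $X$ lie on the parabola $y=x^2$, and those of $Y$ lie on its axis. Let $P_{h,s}$ be a perturbation of $X\cup Y$ into general position, small enough to preserve all chambers. We name the points of $X$ by their first coordinates, and keep all names after the perturbation.

\begin{theorem}\label{thm:plane}
For every $k\ge3$, the oriented matroid $M=M_{L(P_{h,s})}$ satisfies
\[
m(M,k)-c_{n-3}(n,k)\ge(k-2)\,\frac{s\,n^k}{k!}-O(n^k+s^2n^{k-1}).
\]
In particular, for all sufficiently large $n$ one can choose $s$ so that this difference is at least $\gamma n^{k+1}$, where $\gamma>0$ depends only on $k$.
\end{theorem}

\begin{proof}
For real numbers $v,v'$, the affine function $y-(v+v')x+vv'$ takes the value $(x-v)(x-v')$ at the point $(x,x^2)$, and the value $2^{\,l+1/2}+vv'$ at $y_l$. We use these functions to produce four families of chambers. Each chamber is specified by its set of negative points.

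\smallskip
{\em (a) Roots of the same sign.}
If $vv'>0$, then all points of $Y$ are positive. Hence, for $1\le i<j<h$, each of the sets $\{2^a:i<a\le j\}$ and $\{-2^a:i<a\le j\}$ is the negative set of a chamber. Keep those with $i\ge10$, $j\le h-10$ and $j-i\ge10$. Each of them has a cubical $2$-frame, obtained by varying $i$ and $j$. Their number is $h^2-O(n)$.

\smallskip
For the next two families, let $1\le i,j<h$ and $t\in\ZZ$. Let $\ve(i,j,t)$ be the coloring with negative set
\[
\{2^a:a\le i\}\cup\{-2^a:a\le j\}\cup\{y_l\in Y:l<t\}.
\]
For $2^i<v<2^{i+1}$ and $2^j<-v'<2^{j+1}$, the number $\log_2(-vv')$ takes every value in the interval $(i+j,i+j+2)$. When it lies in $(t-\frac12,t+\frac12)$, the sign vector of the affine function is $\ve(i,j,t)$. Therefore
\begin{equation}\label{eq:levels}
\ve(i,j,t)\ \text{ is a chamber whenever }\ t-i-j\in\{0,1,2\}.
\end{equation}
In (b) and (c) we only use pairs with $10\le i,j\le h-10$.

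\smallskip
{\em (b) Roots of opposite signs, with $Y$ monochromatic.}
If $i+j\le h-10$, take the chamber $\ve(i,j,i+j)$, in which all of $Y$ is positive. If $i+j\ge h+s+10$, take the chamber $\ve(i,j,i+j)$, in which all of $Y$ is negative. Changing $i$ and $j$ by at most $2$ each does not affect the color of $Y$. Thus these chambers have cubical $2$-frames. Each value of $i+j$ occurs for at most $h$ pairs, so there are at least $h^2-hs-O(n)$ such chambers.

\smallskip
{\em (c) Roots of opposite signs, with $Y$ split.}
Let $h+10\le i+j\le h+s-10$. Each of these values of $i+j$ occurs for at least $h-s-O(1)$ pairs, so there are at least $hs-O(n+s^2)$ pairs in all. For each of them take the three chambers $\ve(i,j,i+j+\lambda)$, where $\lambda\in\{0,1,2\}$.

A unit change in $i$, $j$ or $t$ switches exactly one point. Consequently, there is a $3$-frame at $\ve=\ve(i,j,t)$ for which
\[
\ve[(z_1,z_2,z_3)]=\ve(i-z_1,\,j-z_2,\,t+z_3).
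\]
By~\eqref{eq:levels}, it has level $\lambda=t-i-j$. The three chambers have total weight $w_{3,0}+w_{3,1}+w_{3,2}=19$.

\smallskip
The total weight of the chambers in (a), (b) and (c) is at least
\[
6(2h^2-hs)+19hs-O(n+s^2)=3n^2+\frac{sn}{2}-O(n+s^2).
\]
There are $O(n^2)$ of them. By Lemma~\ref{lem:frames}, their savings add up to at least
\begin{equation}\label{eq:small}
\frac{3n^{k+1}}{(k-1)!}+\frac k2\cdot\frac{s\,n^k}{k!}-O(n^k+s^2n^{k-1}).
\end{equation}

\smallskip
{\em (d) A single negative point.}
Let $\ve_0$ be the chamber in which all points are positive. For each $x\in X$ the coloring $\ve_0^x$ is a chamber: choose $v$ and $v'$ close to $x$, one on each side of it.

Let $J$ be a set of $k$ points. If $x\in J$, then $(\ve_0^x)^J$ is at distance $k-1$ from $\ve_0$, so $\pi(\ve_0^x,J)=0$. If $x\notin J$, then $(\ve_0^x)^J$ is at distance $k$ from each of the chambers $\ve_0^{x'}$ with $x'\in(J\cap X)\cup\{x\}$. In both cases
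\[
\pi(\ve_0^x,J)\le\frac1{|J\cap X|+1}.
\]
At most $s\binom n{k-1}$ sets $J$ meet $Y$ in exactly one point, and $O(s^2n^{k-2})$ meet it in more than one. Hence
\begin{align*}
\sigma(\ve_0^x)&\ge\frac{k}{k+1}\binom nk-\left(\frac1k-\frac1{k+1}\right)s\binom n{k-1}-O(s^2n^{k-2})\\
&\ge\frac{kn^k-sn^{k-1}}{(k+1)\,k!}-O(n^{k-1}+s^2n^{k-2}).
\end{align*}
Since $|X|=n-s$, the savings of these chambers add up to at least
\begin{equation}\label{eq:big}
\frac{n^{k+1}}{(k+1)(k-1)!}-\frac{s\,n^k}{k!}-O(n^k+s^2n^{k-1}).
\end{equation}

\smallskip
Let $R$ consist of the chambers in (a)--(d). They are distinct. Each of them is positive on at least two of the three points $2^{h-2},2^{h-1},2^h$, so no two are opposite. For $d=2$, the main term subtracted in Corollary~\ref{cor:criterion} is
\[
\left(3+\frac1{k+1}\right)\frac{n^{k+1}}{(k-1)!},
\]
which is the sum of the leading terms of~\eqref{eq:small} and~\eqref{eq:big}. It follows that
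\[
\frac{m(M,k)-c_{n-3}(n,k)}2\ge\left(\frac k2-1\right)\frac{s\,n^k}{k!}-O(n^k+s^2n^{k-1}).
\]
This is the first claim.

For the second claim, fix a small $\eta>0$, and choose $s\equiv n\pmod 2$ with $|s-\eta n|\le1$. The lower bound becomes
\[
\left(\frac{k-2}{k!}\,\eta-O(\eta^2)\right)n^{k+1}-O(n^k).
\]
The coefficient of $n^{k+1}$ is positive when $\eta$ is small enough in terms of $k$.
\end{proof}

\begin{corollary}\label{cor:Radon}
For $k\ge3$, large $n$, and $s$ chosen as above, the set $P_{h,s}$ has more $k$-tolerant Radon partitions than the vertex set of a convex $n$-gon.
\end{corollary}

\begin{proof}
Two finite sets have disjoint convex hulls if and only if a line strictly separates them, and this line may be chosen to avoid any given finite set. Thus a coloring of a planar set $P$ fails to be $k$-tolerant exactly when it belongs to $B_k(L(P))$. The chambers of a convex $n$-gon, with its vertices labeled in cyclic order, are those of $L_{\rm alt}$ for $d=2$. Now use Lemma~\ref{lem:duality}, equation~\eqref{eq:alt} and Theorem~\ref{thm:plane}.
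\end{proof}

\subsection{Proof of Theorem~\ref{thm:all_intro}}

In higher corank we make no use of large chambers. Instead, we arrange for almost every chamber to have a $(d+1)$-frame of some level.

\begin{theorem}\label{thm:all}
Let $q\ge3$ and $k\ge2$. For every sufficiently large $n$ there is a generic subspace $L\subseteq\RR^n$ of dimension $q$ such that
\[
m(M_L,k)-c_{n-q}(n,k)\ge2(q-2)\left(\frac1q-\frac{q-1}{k+1}\right)\frac{n^{q+k-2}}{(q-1)!\,(k-1)!}-O(n^{q+k-3}).
\]
The leading coefficient is positive for $k\ge q(q-1)$.
\end{theorem}

\begin{proof}
Put $d:=q-1$ and $\varphi:=(2q-1)\pi/n$, and write $\mathrm i:=\sqrt{-1}$. The real-valued functions
\[
f(\theta)=\sum_{j=0}^q b_j\,e^{\mathrm i(q/2-j)\theta},\qquad b_{q-j}=\overline{b_j},
\]
form a real vector space of dimension $q+1$. Let $V$ be the subspace defined by
\[
b_0\in\mathrm i^{-q}e^{-\mathrm i\varphi/2}\,\RR .
\]
It has dimension $q$. A nonzero $f\in V$ has at most $q$ zeros in $(0,2\pi]$, so
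\[
L_0:=\bigl\{\bigl(f(2\pi j/n)\bigr)_{j\in[n]}:f\in V\bigr\}
\]
also has dimension $q$. Let $L$ be a generic subspace with $\Ch(L_0)\subseteq\Ch(L)$.

For real $\theta_1,\dots,\theta_q$, the product
\begin{equation}\label{eq:product}
\prod_{a=1}^q\sin\frac{\theta-\theta_a}{2}
\end{equation}
has $b_0=(2\mathrm i)^{-q}e^{-\mathrm i(\theta_1+\dots+\theta_q)/2}$. It therefore belongs to $V$ if $\theta_1+\dots+\theta_q\equiv\varphi\pmod{2\pi}$.

For integers $1\le z_1<\dots<z_q<n$, let $\ve_z$ be the coloring which starts with $+$ and changes sign exactly between $z_a$ and $z_a+1$, for $a\in[q]$. Suppose that
\begin{equation}\label{eq:sum}
z_1+\dots+z_q\equiv\lambda\pmod n,\qquad 0\le\lambda\le q-1.
\end{equation}
Put $\tau:=(q-\frac12-\lambda)/q\in(0,1)$ and $\theta_a:=2\pi(z_a+\tau)/n$. Then $\sum_a\theta_a\equiv\varphi\pmod{2\pi}$. For $\theta\in(0,2\pi]$, the $a$-th factor of~\eqref{eq:product} has the sign of $\theta-\theta_a$. Thus~\eqref{eq:product} has sign vector $\pm\ve_z$, and $\ve_z$ is a chamber.

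Call $z$ {\em spread} if $z_1\ge5$, $z_q\le n-5$, and $z_{a+1}-z_a\ge5$ for all $a<q$. For a spread $z$ satisfying~\eqref{eq:sum}, the elements
\[
e_{a,-2}=z_a-1,\qquad e_{a,-1}=z_a,\qquad e_{a,1}=z_a+1,\qquad e_{a,2}=z_a+2
\]
form a $q$-frame at $\ve_z$, with $\ve_z[y]=\ve_{z+y}$. By the previous paragraph, this frame has level $\lambda$.

For each $\lambda$ there are $n^{q-1}$ ordered $q$-tuples of residues with sum $\lambda$. Since $q\ge3$, only $O(n^{q-2})$ of them have an entry at cyclic distance less than $5$ from $0$ or from another entry. Hence there are $n^{q-1}/q!+O(n^{q-2})$ spread tuples satisfying~\eqref{eq:sum}.

Let $R$ be the set of the corresponding chambers, for all $\lambda$. They all start with $+$, so no two are opposite. Lemma~\ref{lem:frames} gives
\begin{align*}
\sum_{\ve\in R}\sigma(\ve)&\ge(3q^2-2q-2)\,\frac{n^{q-1}}{q!}\cdot\frac{n^{k-1}}{(k-1)!}-O(n^{q+k-3})\\
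&=\left(3d+\frac{q-2}{q}\right)\frac{n^{d+k-1}}{d!\,(k-1)!}-O(n^{d+k-2}).
\end{align*}
Since $d(d-1)=(q-1)(q-2)$, the theorem follows from Corollary~\ref{cor:criterion}.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{The case $k=2$}

Up to the error terms in the proof of Theorem~\ref{thm:plane}, each point moved from the parabola to its axis gains $\frac k2\binom nk$ in~\eqref{eq:small} and loses $\binom nk$ in~\eqref{eq:big}. For $k=2$ the two effects cancel, and the argument is inconclusive.

\begin{problem}
Does convex position maximize the number of $2$-tolerant Radon partitions of $n$ points in general position in the plane?
\end{problem}

\subsection{Larger corank}

For $q\ge3$, let $\kappa(q)$ be the least $k$ for which the inequality of Problem~\ref{prob:main} fails for some oriented matroid of corank $q$. We have shown that $\kappa(3)\le3$ and $\kappa(q)\le q(q-1)$.

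\begin{problem}
Is $\kappa(q)$ bounded as $q\to\infty$?
\end{problem}

In both constructions the ratio $n/r$ tends to $1$.

\begin{problem}
Is there a constant $\delta>0$ for which Problem~\ref{prob:main} has counterexamples of arbitrarily large rank with $n\ge(1+\delta)r$?
\end{problem}

\end{document}
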